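# Bayesian Incentive-Compatible Exploration Is Asymptotically Free

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social planner recommends actions with stochastic rewards to $T$ myopic agents, who follow her only if the recommendations are Bayesian incentive compatible (BIC). We study the price of this constraint: the total welfare of the Bayes-optimal policy that ignores incentives, minus that of the best BIC policy. Known bounds on the price grow with $T$.

Our main result is that, for Bernoulli actions and a broad class of priors, the price **tends to zero**. For independent Beta priors and any number of actions it is $O(T^{-c})$, summed over all agents. For arbitrary correlated priors under which the best action is unique and every action may be best, the price is either linear in $T$ or $O(\log\log T)$. The latter rate is tight in the worst case. One algorithm gives all the upper bounds. It reorders the samples of an arbitrary policy, and thereby turns regret $R$ into regret $R+O(\log(2+R))$ with BIC recommendations.

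## 1 Introduction

A planner who learns from other people's choices has two problems. She must balance exploration against exploitation, and she must have that balance carried out by agents who care only about their own reward. A restaurant guide, for example, can suggest a little-known restaurant, but a diner will go only if it is his best choice given what he infers from the suggestion. The guide's only instrument is that it has seen the reports of earlier diners and he has not.

Kremer, Mansour and Perry [9] formalized this problem and found the welfare-maximizing BIC policy for two actions with deterministic rewards. Cohen and Mansour [4] did so for any number of deterministic actions, when all but the a priori best one take two values. They left open the case of stochastic actions, even Bernoulli ones. Work on stochastic actions has instead bounded regret, in order to understand what Sellke and Slivkins [18] call the price of incentivizing exploration.

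We measure this price against the *first best*, the highest expected welfare of a planner who can dictate actions. Let $\mathrm{Price}(T)$ be the first best minus the highest expected welfare of a BIC policy. This is a difference of totals over all $T$ agents. With deterministic rewards it can stay bounded away from zero (Section 4.3). Noise makes exploration last longer, so one might expect it to raise the price. We show that noise can eliminate it.

- **The price vanishes** (Theorem 4.5). For Bernoulli actions and a class of priors that includes correlated ones, $\mathrm{Price}(T)\to0$. For independent Beta priors it is $O(T^{-c})$. This solves the Bernoulli problem of [4] up to a vanishing error in total welfare, although the regret of the first best itself typically grows like $\log^2T$ [10]. The result also holds with discounting, where our algorithm is a reordering of the Gittins index policy.
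- **General priors** (Theorems 4.2 and 5.1). For every nondegenerate prior the price is either $\Theta(T)$ or $O(\log\log T)$. The second bound is tight in the worst case.
- **A black-box reduction with no multiplicative loss** (Theorem 3.6). Whenever the agents can be led to learn at all, any policy can be made BIC at an additive cost logarithmic in its own regret, in every state. For uniformly good Bernoulli policies the cost tends to zero.

The algorithm rests on two observations. First, regret depends on how many times each action is used, and incentives depend on when. A sample taken early to create incentives is free if the first-best policy would have taken it later. Second, a round is automatically BIC if its expected regret is below a threshold determined by the prior. So it suffices to dilute exploration with recommendations of an action that is very likely the best. The difficulty is to certify that action using only samples that are themselves free.

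Our results are asymptotic in $T$, with constants that depend on the prior and the number of actions. We do not identify the exactly optimal BIC policy for a finite $T$.

### Related works

Mansour, Slivkins and Syrgkanis [12] obtained order-optimal regret for stochastic actions. They also gave a black-box reduction that multiplies Bayesian regret by a prior-dependent constant. Our hidden pulls are their technique.

The closest result is by Sellke and Slivkins [18]. For independent priors they show that Thompson sampling is BIC after a warm start of fixed length. Incentives thus cost an additive constant *relative to Thompson sampling*, an analysis tailored to that algorithm. The bounds on $\mathrm{Price}(T)$ that follow from [12, 18] are regret bounds and grow with $T$. To our knowledge, the price was not known to be bounded even for two Bernoulli actions with general Beta priors.

Warm starts for linear bandits are studied in [16, 17], and games among agents in [13]. Che and Hörner [3] compare first-best and second-best learning about a single product. Maran, McMahan and Sauerberg [14] characterize when the first best is attained exactly, in a setting with constant regret. Monetary transfers are studied in [5] and non-Bayesian agents in [2]. Ramalingam, Bastani and Roth [15] derive approximate incentive compatibility from low regret when agents are unsure of their arrival time. Lemma 3.2 is in the spirit of their argument and of [18].

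Replaying stored samples to a black-box policy is an idea of Joulani, György and Szepesvári [8] for delayed feedback, also used for historical data in [1]. Our proofs that good policies must keep exploring use the change of measure of Lai and Robbins [11].

## 2 Model

The actions are $1,\dots,k$, with $k\ge2$. A state $\theta$ is drawn once from a commonly known prior $D$, which may correlate the actions arbitrarily. The state determines a distribution over observations for each action $j$. An observation consists of a reward in $[0,1]$, with mean $\mu_j$, and possibly further information.

We draw all observations in advance, independently given $\theta$. The *tape* of action $j$ is the sequence of its observations, and the $n$-th use of $j$ reveals the $n$-th entry. Let $\bar X_j(n)$ be the average reward in the first $n$ entries. In the *Bernoulli model*, $\theta=\mu$ and an observation is just a Bernoulli$(\mu_j)$ reward.

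In round $t$, a policy uses the history and private randomness to recommend an action $\sigma_t$. The agent knows the prior, the policy and $t$, but not the history. The policy is *BIC* if
$$\mathbb E\big[(\mu_j-\mu_i)\mathbf 1\{\sigma_t=j\}\big]\ge0\qquad\text{for all }t\text{ and }i\ne j.\tag{1}$$

Let $j^*$ be a best action, with ties broken by index. Put $\mu^*=\mu_{j^*}$, $\Delta_j=\mu^*-\mu_j$ and $G=\min_{j\ne j^*}\Delta_j$. If $\pi$ uses action $j$ in $N^\pi_j(T)$ of the first $T$ rounds, its regret is
$$R_T(\pi\mid\theta)=\sum_j\Delta_j\,\mathbb E_\theta N_j^\pi(T),\qquad R_T(\pi)=\mathbb E\,R_T(\pi\mid\theta).$$
The social welfare is $SW_T(\pi)=T\,\mathbb E\mu^*-R_T(\pi)$. With $R_T^*=\inf_\pi R_T(\pi)$,
$$\mathrm{Price}(T)=\sup_\pi SW_T(\pi)-\sup_{\pi\text{ BIC}}SW_T(\pi)=\inf_{\pi\text{ BIC}}R_T(\pi)-R_T^*.$$

**Definition 2.1.** The prior is *nondegenerate* if $G>0$ almost surely and $\Pr[j^*=j]>0$ for every $j$. It is *learnable* if for every $\varepsilon>0$ some BIC policy has a round $t$ with $\mathbb E\Delta_{\sigma_t}\le\varepsilon$.

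We assume nondegeneracy throughout, so that
$$\gamma:=\min_j\mathbb E\big[G\,\mathbf 1\{j^*=j\}\big]>0.$$
Without learnability every BIC policy has linear regret. For independent priors, learnability follows from a known result.

**Theorem 2.2** (Sellke and Slivkins [18]). *In the Bernoulli model, suppose that the $\mu_j$ are independent and that $\Pr[\mu_i<\mathbb E\mu_j]>0$ for all $i\ne j$. Then for every $n$, some BIC policy almost surely collects $n$ samples of each action within a fixed number of rounds.*

Recommending an action of highest posterior mean in the next round is BIC and has expected gap at most $k/\sqrt n$. Such priors are therefore learnable. If they are atomless, they are also nondegenerate.

## 3 A BIC Algorithm that Reorders a Given Policy

In this section the prior is learnable. We are given a *target* policy $\pi$, which need not be BIC, and construct a BIC policy $\hat\pi$. All proofs appear in Appendix A. We begin with an informal example.

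**Example 3.1.** Take two Bernoulli actions with Beta priors, and let $\pi$ be the first-best policy. In a typical state, $\pi$ uses the inferior action on the order of $\log T$ times. A BIC planner needs three kinds of samples that $\pi$ has not yet requested.

1. She needs a constant number of samples to find a likely best action. These can be stored and given to $\pi$ later.
2. She must dilute the exploration of $\pi$ with about $\log T$ further uses of that action. These have no regret if it is indeed the best.
3. To be sure enough that it is, she needs about $\log\log T$ samples of the other action. This is far fewer than $\pi$ will request, so these are free as well.

In an atypical state, such as a near tie, the planner stops diluting. The agents tolerate this because such states are rare.

### 3.1 Rounds of small regret

**Lemma 3.2.** *For every policy, every round $t$ and all $i\ne j$,*
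$$\mathbb E\big[(\mu_j-\mu_i)\mathbf 1\{\sigma_t=j\}\big]\ge\gamma-\mathbb E\Delta_{\sigma_t}.$$

A round with $\mathbb E\Delta_{\sigma_t}\le\gamma$ therefore satisfies all its BIC constraints.

### 3.2 Parameters

Numbers $b_1,\dots,b_k$ are *ceilings* if, almost surely, $\mu_j\le b_j$ for all $j$ and $\mu^*\ne b_j$ for all $j\ne j^*$. The *trivial ceilings* $b_j=2$ always qualify, and we use others only in Section 4.2. Let
$$\Gamma=\min\Big\{G,\ \min_{j\ne j^*}|\mu^*-b_j|\Big\},$$
which is almost surely positive. Fix the following.

- A number $\delta\in(0,1/5]$ with $\Pr[\Gamma<5\delta]\le\gamma/6$.
- A BIC policy $\pi_0$ and a round $t_0$ in which it has $\mathbb E\Delta_{\sigma_{t_0}}\le\gamma\delta/2$.
- The block length $L=\lceil2/\gamma\rceil$.

Call a level $n$ *accurate* if $|\bar X_j(n)-\mu_j|<\delta$ for all $j$. Let $Z$ be the last inaccurate level, or $0$ if there is none. By Hoeffding's inequality, in every state,
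$$\Pr\nolimits_\theta[Z\ge n]\le C_0e^{-2\delta^2n},\qquad C_0=\frac{2k}{1-e^{-2\delta^2}}.\tag{2}$$
Let $n_0$ be the least integer $n\ge t_0$ for which this bound is at most $\gamma/6$. The last parameter is an integer $m\ge n_0$, chosen later.

In this section and in Section 4.1, $C$ denotes constants bounded by a polynomial in $k,1/\gamma,1/\delta$ and $t_0$.

### 3.3 The recommendation algorithm

The algorithm selects a *leader* $\ell$. A *plain pull* of $j$ recommends $j$ for one round. A *hidden pull* of $j\ne\ell$ takes $L$ consecutive rounds. It recommends $j$ in one *secret round*, chosen uniformly with fresh randomness, and $\ell$ in the others.

The planner runs a private copy of $\pi$. When the copy uses action $j$ for the $n$-th time, it requests entry $n$ of tape $j$. If that entry is already revealed, the copy receives it at once. Otherwise the planner obtains it by a pull.

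**Algorithm $\hat\pi$.**

1. **Opening.** Follow $\pi_0$ for $t_0$ rounds, and set $\ell=\sigma_{t_0}$.
2. For $n=n_0,n_0+1,\dots$:
   - **Audit.** Use plain pulls until $n$ entries of $\ell$ are revealed. Call $j\ne\ell$ a *rival* if $\bar X_\ell(n)\le b_j-3\delta$. Use hidden pulls until $n$ entries of every rival are revealed. The audit *succeeds* if every $j\ne\ell$ either satisfies $\bar X_\ell(n)\ge b_j+3\delta$, or is a rival with $\bar X_j(n)\le\bar X_\ell(n)-3\delta$. If it fails, go to step 3.
   - **Guarded replay.** If $n\ge m$, start or resume the copy. Obtain new entries of $\ell$ by plain pulls and other new entries by hidden pulls. Pause after $Q_n=\lceil e^{\delta^2n}\rceil$ hidden pulls.
3. **Free replay.** Run the copy from now on, using only plain pulls.

The copy sees exactly what $\pi$ would see on the same tapes, so it makes the same choices. The quota $Q_n$ grows more slowly than the error probability (2) decays. A wrong leader therefore receives few recommendations in expectation.

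**Lemma 3.3.** *Suppose $\mu_j\le b_j$ for all $j$, and consider an audit at an accurate level.*

1. *If $\Gamma\ge5\delta$ and $\ell=j^*$, it succeeds.*
2. *If it succeeds, then $\ell=j^*$ and $G\ge\delta$.*
3. *If $j$ is a rival, then $\mu_\ell\le b_j-2\delta$.*

**Theorem 3.4.** *For every target $\pi$ and every $m\ge n_0$, the policy $\hat\pi$ is BIC.*

### 3.4 Counting the samples

Run $\pi$ and $\hat\pi$ on the same tapes, giving $\pi$ and its copy the same random seed. Write $N_j=N_j^\pi(T)$ and $\hat N_j=N_j^{\hat\pi}(T)$. Let $H$ be the highest level whose audit has begun when the $T$-th recommendation is made, with $H=n_0$ if there is none. Define
$$W=\max\{n_0,Z+1\},\qquad K=\min\{H,W\},\qquad M=\sum_{j\ne j^*}N_j,$$
$$h=\max\{m,\ 1+\delta^{-2}\ln(1+M)\},\qquad\Theta_j=\{G\ge\delta,\ \mu^*\le b_j-2\delta\}.$$

**Lemma 3.5.** *In every state that respects the ceilings, for every $T$ and every $j$ with $\Delta_j>0$,*
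$$\hat N_j\le\max\{N_j,\ kLK,\ h\mathbf 1_{\Theta_j}\}+V,\qquad V:=Ce^{\delta^2Z}\mathbf 1\{Z\ge m\}.$$
*Moreover, $\mathbb E_\theta W\le C$ and $\mathbb E_\theta V\le Ce^{-\delta^2m}$.*

The first three terms are combined by a maximum, so the samples taken for incentives cost nothing once $N_j$ exceeds them.

Call a policy in the Bernoulli model *uniformly good* if $R_T(\pi\mid\mu)=o(T^a)$ for all $a>0$ and all $\mu\in(0,1)^k$.

**Theorem 3.6.** *Use the trivial ceilings and $m=n_0$. For every target $\pi$, state $\theta$ and $T$,*
$$R_T(\hat\pi\mid\theta)\le R_T(\pi\mid\theta)+C\ln\big(2+R_T(\pi\mid\theta)\big).$$
*If $\pi$ is uniformly good in the Bernoulli model, then for every $\mu\in(0,1)^k$,*
$$\limsup_{T\to\infty}\big(R_T(\hat\pi\mid\mu)-R_T(\pi\mid\mu)\big)\le0.$$

This version of $\hat\pi$ does not need to know $T$. With KL-UCB [6] as its target, it is BIC and attains the Lai–Robbins bound with the exact constant, for any learnable prior.

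## 4 Optimality

We now take the target to be an almost first-best policy. Theorems 4.2 and 4.5 hold in two versions. In the first, the number of agents is $\tau=T$. In the *discounted* version, $\tau$ is geometric with mean $T$, independent of everything else and unknown in advance. Welfare is then the unnormalized sum of rewards with discount factor $1-1/T$.

In this section the counts, the regret and $H$ refer to the first $\tau$ rounds. Lemma 3.5 holds pathwise, so it applies to both versions.

### 4.1 Arbitrary priors

Call $\pi$ *near-optimal* if $R_T(\pi)\le R_T^*+1$. Its regret may be polynomial in $T$, but little of it is incurred in states with a clear best action.

**Lemma 4.1.** *For $T\ge2$, a near-optimal policy satisfies $R_T(\pi)\le4kT^{2/3}$ and $\mathbb E[M\mathbf 1\{G\ge\delta\}]\le C\ln T$.*

**Theorem 4.2.** *If the prior is not learnable, then $\mathrm{Price}(T)=\Theta(T)$. If it is learnable, then $\mathrm{Price}(T)\le C\ln\ln T$ for all $T\ge16$.*

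### 4.2 Bernoulli actions

To remove the remaining loss, we need the first-best policy to keep exploring every action that could still be the best. Write $\mu_{-j}$ for the means of the actions other than $j$.

**Definition 4.3.** In the Bernoulli model, ceilings $b_j\in(0,1]$ are *attainable* if for every $j$ and $x>0$ there is $q>0$ such that
$$\Pr[\,b_j-x\le\mu_j\le1-q\mid\mu_{-j}\,]\ge q\quad\text{almost surely.}$$

For independent atomless priors, the upper endpoints of the supports are attainable ceilings. If $D$ has a density on $[0,1]^k$ that lies between two positive constants, then $b_j=1$ are attainable ceilings.

**Lemma 4.4.** *In the Bernoulli model, let $\pi$ be near-optimal. Let $I=[u,u']\subseteq[\rho,1-\rho]$, with $\rho>0$, satisfy $\Pr[\mu_j\in I\mid\mu_{-j}]\ge q>0$ almost surely. For $x\in(0,1]$ and integers $0\le n\le T^{5/6}/2$,*
$$\Pr[N_j\le n,\ \mu^*\le u-x]\le\frac{9k\,T^{-1/6}}{\rho^nqx}.$$

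We can now state the main result.

**Theorem 4.5.** *In the Bernoulli model, let the prior be nondegenerate and learnable, with attainable ceilings.*

1. *$\mathrm{Price}(T)=O(1)$.*
2. *If the ceilings are all equal, then $\mathrm{Price}(T)\to0$.*
3. *If the $\mu_j$ are independent and Beta distributed, then $\mathrm{Price}(T)=O(T^{-c})$ for some $c>0$.*

*The bounds are achieved by $\hat\pi$ with any target satisfying $R_T(\pi)\le R_T^*+1/T$, and with $m=\lceil\varepsilon\ln T\rceil$ for a small $\varepsilon>0$ that depends on the prior.*

Independent Beta priors satisfy all the hypotheses, for any parameters. Part 1 covers every independent atomless prior that meets the condition of Theorem 2.2.

With discounting and independent priors, the Gittins index policy is first best [7] and can serve as the target. In $t$ rounds the copy completes at most $t$ steps, so $\hat\pi$ needs no dynamic program over the joint state of the actions.

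### 4.3 The role of noise

Part 2 fails for deterministic rewards. Take two independent actions with positive densities on $[0,1]$ and $\mathbb E\mu_1>\mathbb E\mu_2$. Trying each action once gives regret $\mathbb E[\Delta_1+\Delta_2]$.

A BIC policy must start with action 1. If its regret is $o(T)$, it must try action 2 with probability tending to one. By (1), it must also repeat action 1 in round 2 with probability at least $\mathbb E\mu_1-\mathbb E\mu_2$, without knowing $\mu_2$. The cost of this repetition is bounded away from zero, because here the first best has no use for a second sample.

## 5 A Lower Bound for Correlated Priors

The constant in Theorem 4.2 depends on the prior only through $k,\gamma,\delta$ and $t_0$. Among bounds of this kind, its rate is optimal.

**Theorem 5.1.** *There are nondegenerate learnable priors $D_T$ on three actions, for which $\gamma,\delta,t_0$ can be chosen independently of $T$, such that the undiscounted price under $D_T$ is $\Omega(\log\log T)$.*

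In the construction, an action that must be explored anyway eventually reveals the whole state. The first-best planner waits for this. A BIC planner must fill most of the waiting time with the other two actions, and pays to learn which of them is better. The same example shows that the logarithm in Theorem 3.6 cannot be removed.

## 6 Conclusion and open problems

With stochastic rewards, a BIC planner can reproduce the samples of the first-best policy almost exactly, in a different order. The total welfare she loses vanishes for the standard Bernoulli priors, and is at most doubly logarithmic for every nondegenerate learnable prior.

Several questions remain. We do not know the best exponent in Theorem 4.5, or the limit of the price when the ceilings differ. Our priors exclude ties for the best action. The prior in Theorem 5.1 depends on $T$, and it would be interesting to find one learnable prior whose price is unbounded. Finally, our method does not address the problem of [4] for deterministic actions with general supports.

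## A Missing proofs from Sections 3, 4 and 5

**Proof of Lemma 3.2.** We show that, pointwise,
$$(\mu_j-\mu_i)\mathbf 1\{\sigma_t=j\}\ge G\,\mathbf 1\{j^*=j\}-\Delta_{\sigma_t}.$$
If $\sigma_t=j=j^*$, this says $\mu_j-\mu_i\ge G$. If $\sigma_t=j\ne j^*$, it says $\mu_j-\mu_i\ge-\Delta_j$. If $\sigma_t\ne j$, the left side is zero, and the right side is nonpositive because $\Delta_{\sigma_t}\ge G$ whenever $j=j^*$. Taking expectations proves the lemma. ∎

**Proof of Lemma 3.3.** For part 1, let $j\ne\ell$. Since $|\mu_\ell-b_j|\ge5\delta$, the average $\bar X_\ell(n)$ is more than $4\delta$ away from $b_j$. If it is above $b_j$, the first alternative of the audit holds. If it is below, then $j$ is a rival and $\bar X_\ell(n)-\bar X_j(n)>G-2\delta\ge3\delta$.

For part 2, the first alternative gives $\mu_\ell>b_j+2\delta\ge\mu_j+2\delta$, and the second gives $\mu_\ell>\mu_j+\delta$.

For part 3, $\mu_\ell<\bar X_\ell(n)+\delta\le b_j-2\delta$. ∎

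**Proof of Theorem 3.4.** The first $t_0$ rounds are those of $\pi_0$, so let $t>t_0$. Consider the event
$$B=\{\Gamma<5\delta\}\cup\{\ell\ne j^*\}\cup\{Z\ge n_0\}.$$
By Markov's inequality, $\Pr[\ell\ne j^*,\ \Gamma\ge5\delta]\le\mathbb E\Delta_\ell/(5\delta)\le\gamma/10$. Hence $\Pr[B]\le\gamma/6+\gamma/10+\gamma/6<\gamma/2$. Outside $B$ every audit succeeds, by Lemma 3.3, so $\sigma_t=j^*$ unless $t$ is a secret round.

The events that a hidden pull starts in round $s$, for $t-L<s\le t$, are disjoint. Each is independent of the secret position drawn for that pull. Round $t$ is therefore secret with probability at most $1/L\le\gamma/2$. Thus $\mathbb E\Delta_{\sigma_t}\le\gamma$, and Lemma 3.2 applies. ∎

**Proof of Lemma 3.5.** Call a round *requested* if it reveals an entry for which the copy is waiting, and *extra* otherwise. When the copy makes a request in its $s$-th step, it has consumed $s-1$ distinct revealed entries. The request is therefore served no earlier than round $s$. So every requested entry of tape $j$ revealed by round $T$ has index at most $N_j$. This gives two bounds:

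- (a) $\hat N_j$ is at most the larger of $N_j$ and the largest index of an entry of $j$ revealed in an extra round.
- (b) $\hat N_j$ is at most $N_j$ plus the number of extra rounds.

All levels $n\ge W$ are accurate. We consider the run up to the $T$-th recommendation and distinguish two cases.

*Case 1: the audit at level $W$ has succeeded.* Then $K=W$, and Lemma 3.3 gives $\ell=j^*$ and $G\ge\delta$. Since $j\ne\ell$, extra uses of $j$ occur only in the opening and in audits. The opening and the audits below level $W$ reveal indices at most $K$. An audit at a level $n\ge W$ uses $j$ only if $j$ is a rival, which implies $\Theta_j$. It reveals indices at most $H$.

If $H>m$, the guarded replay at level $H-1$ was completed. It served $Q_{H-1}$ requests for actions other than $j^*$, so $e^{\delta^2(H-1)}\le M$. Thus $H\le h$ in any event. By (a),
$$\hat N_j\le\max\{N_j,\ K,\ h\mathbf 1_{\Theta_j}\}.$$

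*Case 2: the audit at level $W$ has not succeeded.* Then $H\le W$ and $K=H$. The opening and all the audits together take at most $t_0+K+(k-1)LK\le kLK$ rounds. A guarded replay can have occurred only at levels $m\le n<W$, that is, at levels $m\le n\le Z$.

If $Z<m$, there was no guarded replay. All extra rounds are then among the first $kLK$ rounds, and (a) gives $\hat N_j\le\max\{N_j,kLK\}$. If $Z\ge m$, the number of extra rounds is at most
$$kL(Z+1)+L\sum_{n\le Z}Q_n\le Ce^{\delta^2Z},$$
and (b) gives $\hat N_j\le N_j+V$.

Finally, (2) yields $\mathbb E_\theta W\le n_0+\sum_{n\ge n_0}C_0e^{-2\delta^2n}\le C$ and
$$\mathbb E_\theta V\le C\sum_{z\ge m}e^{\delta^2z}\,C_0e^{-2\delta^2z}\le Ce^{-\delta^2m}.\qquad∎$$

The next proofs use two elementary inequalities. First, for every integer $n\ge m$,
$$(h-N_j)^+\le n\mathbf 1\{N_j\le n\}+\delta^{-2}(1+M)e^{-\delta^2(n-1)}.\tag{3}$$
To see this, bound the left side by $(n-N_j)^++(h-n)^+$ and use $(\ln y)^+\le y$.

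Second, in the Bernoulli model, let $\mu$ and $\mu'$ differ only in coordinate $j$, with $\mu_j'\in[\rho,1-\rho]$. Let $F$ be an event, determined by the history up to the horizon, on which $j$ is used at most $n$ times. Then
$$\Pr\nolimits_\mu[F]\le\rho^{-n}\Pr\nolimits_{\mu'}[F].\tag{4}$$
Indeed, the two probabilities of a history differ only in the factor contributed by the rewards of $j$. That factor is at most $1$ under $\mu$ and at least $\rho^n$ under $\mu'$.

**Proof of Theorem 3.6.** Lemma 3.5 gives
$$R_T(\hat\pi\mid\theta)-R_T(\pi\mid\theta)\le k\,\mathbb E_\theta\big[kLW+V+h\mathbf 1\{G\ge\delta\}\big].\tag{5}$$
If $G\ge\delta$, then $\mathbb E_\theta M\le R_T(\pi\mid\theta)/\delta$. Jensen's inequality, applied to $\ln(1+M)$, proves the first claim.

For the second claim, fix $\mu\in(0,1)^k$ and $j$ with $\Delta_j>0$. Choose $u\in(\mu^*,1)$, put $\rho=\min\{u,1-u\}$, and obtain $\mu'$ from $\mu$ by replacing $\mu_j$ with $u$. Let $n=\lceil\varepsilon\ln T\rceil$, where $\varepsilon\ln(1/\rho)=1/2$. By (4) and Markov's inequality,
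$$\Pr\nolimits_\mu[N_j\le n]\le\rho^{-n}\,\frac{R_T(\pi\mid\mu')}{(u-\mu^*)(T-n)}\le T^{-1/2+o(1)}.$$
Since $N_j$ is nondecreasing in $T$, it tends to infinity almost surely. If $G\ge\delta$, we also have $\mathbb E_\mu M\le T^{o(1)}$, so (3) gives $\mathbb E_\mu(h-N_j)^+\to0$.

It remains to show that
$$\xi_T=\big(\hat N_j-\max\{N_j,\ h\mathbf 1\{G\ge\delta\}\}\big)^+$$
has expectation tending to zero. By Lemma 3.5, $\xi_T\le kLW+V$, which is integrable and does not depend on $T$.

If the audit at level $W$ ever succeeds, Case 1 of that lemma applies for all large $T$, and $\xi_T=0$ once $N_j\ge W$. Otherwise Case 2 applies for all $T$, so the infinite run has finitely many extra rounds. By (a), $\xi_T=0$ once $N_j$ exceeds every index that they reveal. Dominated convergence completes the proof. ∎

**Proof of Lemma 4.1.** Sampling each action $\lceil T^{2/3}\rceil$ times and committing to the highest average has regret at most $3kT^{2/3}$. This gives the first bound.

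For the second, define a policy $\pi'$ that samples each action $n=\lceil8\delta^{-2}\ln T\rceil$ times. If one average exceeds all the others by at least $\delta/2$, it commits to that action. Otherwise it starts a fresh run of $\pi$ on new samples.

Except with probability $2k/T$, all the averages have error less than $\delta/4$. In that case any commitment is to $j^*$, and there is a commitment whenever $G\ge\delta$. The fresh run makes at most $\tau$ steps, and $\mathbb E\tau=T$. Therefore
$$R_T(\pi'\mid\theta)\le kn+2k+\mathbf 1\{G<\delta\}\,R_T(\pi\mid\theta).$$
Averaging over $\theta$ and using $R_T(\pi)\le R_T(\pi')+1$, we obtain
$$\delta\,\mathbb E[M\mathbf 1\{G\ge\delta\}]\le\mathbb E\big[R_T(\pi\mid\theta)\mathbf 1\{G\ge\delta\}\big]\le kn+2k+1.\qquad∎$$

**Proof of Theorem 4.2.** If the prior is not learnable, there is $\varepsilon>0$ such that every round of every BIC policy has expected gap at least $\varepsilon$. Hence $\varepsilon T-3kT^{2/3}\le\mathrm{Price}(T)\le T$.

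Otherwise, apply $\hat\pi$ to a near-optimal target, with the trivial ceilings and $m=n_0$. Average (5) over $\theta$. By Jensen's inequality and Lemma 4.1,
$$\mathbb E\big[\ln(1+M)\mathbf 1\{G\ge\delta\}\big]=\mathbb E\ln\big(1+M\mathbf 1\{G\ge\delta\}\big)\le\ln(1+C\ln T).$$
The other terms of (5) are at most $C$, and $\hat\pi$ is BIC by Theorem 3.4. ∎

**Proof of Lemma 4.4.** Let $E=\{\max_{i\ne j}\mu_i\le u-x\}$ and $F=\{N_j\le n,\ \tau\ge T^{5/6}\}$. In both versions, $\Pr[\tau<T^{5/6}]\le T^{-1/6}$. It therefore suffices to bound $\Pr[F\cap E]$.

Condition on $\mu_{-j}$, which determines $E$. Inequality (4) holds for every $\mu_j\in[0,1]$ and every $\mu_j'\in I$. Average $\mu_j$ over its conditional law, and $\mu_j'$ over that law restricted to $I$. This gives
$$\Pr[F\cap E]\le\rho^{-n}q^{-1}\Pr[F\cap E\cap\{\mu_j\in I\}].$$
On the last event, $j$ is best by at least $x$, so $\sum_i\Delta_iN_i\ge xT^{5/6}/2$. By Markov's inequality and Lemma 4.1, that event has probability at most $8kT^{-1/6}/x$. ∎

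**Proof of Theorem 4.5.** Constants may now depend on the prior, $c>0$ may change from line to line, and $T$ is large.

For $0<x\le b_j$, take $q$ from Definition 4.3 for the value $x/2$. Apply Lemma 4.4 with $I=[b_j-x/2,\,1-q]$, $\rho=\min\{b_j/2,q\}$ and gap $x/2$. We obtain a constant $\Lambda_x>1$ such that, for all $j$ and $n\le T^{5/6}/2$,
$$\Pr[N_j\le n,\ \mu^*\le b_j-x]\le\Lambda_x^{\,n+1}T^{-1/6}.\tag{6}$$
For $x>b_j$ the event is empty, so (6) holds for every $x>0$.

Choose $\varepsilon=1/(12\ln\Lambda_{2\delta})$ and $m=\lceil\varepsilon\ln T\rceil$. By Lemma 3.5, $\mathbb EV\le CT^{-\varepsilon\delta^2}$. By (3) with $n=m$, together with (6) and Lemma 4.1,
$$\mathbb E\big[\mathbf 1_{\Theta_j}(h-N_j)^+\big]\le m\Lambda_{2\delta}^{\,m+1}T^{-1/6}+CT^{-\varepsilon\delta^2}\ln T=O(T^{-c}).$$
Write $\kappa=kL$. Theorem 3.4 and Lemma 3.5 now give
$$\mathrm{Price}(T)\le R_T(\hat\pi)-R_T^*\le O(T^{-c})+\sum_j\mathbb E(\kappa K-N_j)^+.\tag{7}$$

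*Part 1.* This follows from $K\le W$ and $\mathbb EW\le C$.

*Part 2.* If all ceilings equal $b$, the definition of ceilings gives $\mu^*<b$ almost surely. For fixed $n$ and $x$, (6) yields
$$\mathbb E(\kappa K-N_j)^+\le\kappa\,\mathbb E[W\mathbf 1\{\kappa W>n\}]+n\Pr[\mu^*>b-x]+n\Lambda_x^{\,n+1}T^{-1/6}.$$
The law of $W$ does not depend on $T$. Let $T\to\infty$, then $x\to0$, and then $n\to\infty$.

*Part 3.* Here $b_j=1$. There are $\alpha,\beta>0$ such that, for all $j$ and $0<x\le1/2$,
$$\Pr[\mu^*>1-x]\le Cx^\alpha,\qquad\Pr[1-x/2\le\mu_j\le1-x/4]\ge x^\beta/C.$$
Put $a=1/(12(\kappa+\beta+1))$. Let $n_1=\lfloor\varepsilon'\ln T\rfloor$, with $\varepsilon'>0$ small enough that $8^{\kappa n_1}\le T^{1/24}$ and $2^{n_1}\le T^{\delta a/2}$. Then
$$\mathbb E(\kappa K-N_j)^+\le\kappa\,\mathbb E[W\mathbf 1\{W>n_1\}]+\sum_{n=n_0}^{n_1}\kappa n\Pr[K=n,\ N_j\le\kappa n].$$
The first term is $O(T^{-c})$ by (2). For a term of the sum, set $x=T^{-a/n}/2$ and split according to whether $\mu^*\le1-x$.

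Lemma 4.4, with $I=[1-x/2,\,1-x/4]$, $\rho=x/4$ and gap $x/2$, gives
$$\Pr[N_j\le\kappa n,\ \mu^*\le1-x]\le C(4/x)^{\kappa n}x^{-\beta-1}T^{-1/6}\le C\,8^{\kappa n}T^{-1/12}\le CT^{-1/24}.$$

It remains to bound $\Pr[K=n,\ \mu^*>1-x]$. For $n=n_0$ this is at most $CT^{-a\alpha/n_0}$. For $n>n_0$, the audit at level $n-1$ succeeded. Since the ceilings are $1$, this forces $\bar X_i(n-1)\le1-3\delta$ for every action $i$. The best action thus has at least $3\delta(n-1)$ zeros among its first $n-1$ entries. When $\mu^*>1-x$, the probability of this is at most
$$2^nx^{3\delta(n-1)}\le2^{n_1}T^{-\delta a}\le T^{-\delta a/2}.$$
Summing over the $O(\log T)$ values of $n$ and substituting in (7) proves part 3. ∎

**Proof of Theorem 5.1.** Let $\lambda=\lfloor\sqrt{\ln T}\rfloor$ and $p=1/100$. The state consists of three independent bits $(y,y',z)$, where $y$ and $z$ are fair and $\Pr[y'=1]=p$.

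Action 1 always pays $1/2$. Action 2 pays Bernoulli$(3y/4)$, and action 3 pays Bernoulli$(7y'/8)$. An observation may also carry a *tag*, which discloses the state. If $z=1$, every observation is tagged. If $z=0$, only observations of action 3 are tagged, independently with probability $1/\lambda$.

*The parameters do not depend on $T$.* The law of $\mu$ is fixed, every action can be best, and $G\ge1/8$. So $\gamma$ is fixed, and we may take $\delta=1/40$ with the trivial ceilings.

For the opening, recommend action 1, which has the highest prior mean and reveals $z$. If $z=1$, recommend $j^*$ from then on. If $z=0$, make $n$ hidden pulls of action 2 and $n$ of action 3 with leader 1, regardless of their results.

Both $z$ and this schedule are independent of $\mu$. In each of these rounds, the branch $z=1$ contributes at least $\gamma/2$ to the left side of (1). The branch $z=0$ contributes at least $0$ when $j=1$, and at least $-1/(2L)$ otherwise. So these rounds are BIC. Recommending an action of highest posterior mean in round $2nL+2$ is also BIC, and has expected gap at most $4^{-n}+8^{-n}$. This proves learnability with $t_0$ independent of $T$.

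*The first best.* Let $\Pr_y$ and $\mathbb E_y$ refer to the state $(y,0,0)$, which has prior probability $w=(1-p)/4$. In these two states $\Delta_3$ equals $1/2$ and $3/4$. Consider the policy that uses action 3 until the first tag and then uses $j^*$. Its regret is at most $\lambda$ in every state, and at most $r:=1+\frac54w\lambda$ on average.

We show that every BIC policy has regret at least $r+\Omega(\ln\lambda)$. We may assume that its regret is at most $3\lambda$.

*The cost of action 3.* Let $\nu$ be the index of the first tagged entry of tape 3. Put $n=\lfloor(\ln T)/5\rfloor$ and $F=\{N_3(T)<\min\{\nu,n\}\}$. On $F$ no tag is seen, so in the state $(y,1,0)$ this event has probability at least $8^{-n}\Pr_y[F]$. That state has prior probability $p/4$, and there $F$ forces regret at least $(T-n)/8$. Hence $\Pr_y[F]=O(\lambda8^n/T)=O(T^{-1/2})$, and
$$\mathbb E_yN_3(T)\ge\lambda\big(1-(1-1/\lambda)^n\big)-n\Pr\nolimits_y[F]=\lambda-o(1).$$
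Action 3 therefore contributes at least $r-1-o(1)$ to the regret.

*The cost of actions 1 and 2.* Constraint (1) for action 3 against action 1 gives
$$0\le\tfrac38p-\tfrac12w\Pr\nolimits_0[\sigma_t=3],$$
so $\Pr_0[\sigma_t=3]\le1/33$ in every round. Under $\Pr_0$, a tag thus appears in the first $\lambda$ rounds with probability at most $1/33$. Also $N_3(\lambda)>\lambda/2$ has probability at most $2/33$.

Let $a=(\ln\lambda)/4$. If $\mathbb E_0N_2(\lambda)\ge a/2$, action 2 contributes at least $wa/4=\Omega(\ln\lambda)$ to the regret. Otherwise, by Markov's inequality, the event
$$F'=\{\text{no tag in the first }\lambda\text{ rounds},\ N_3(\lambda)\le\lambda/2,\ N_2(\lambda)\le a\}$$
has $\Pr_0[F']\ge1/3$. Under $\Pr_0$ every reward of action 2 is zero, and under $\Pr_1$ each is zero with probability $1/4$. Hence $\Pr_1[F']\ge4^{-a}/3\ge\lambda^{-1/2}/3$.

On $F'$, action 1 is used at least $\lambda/2-a$ times, and its gap in the state $(1,0,0)$ is $1/4$. It therefore contributes $\Omega(\sqrt\lambda)$ to the regret.

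In both cases the total regret is at least $r+\Omega(\ln\lambda)$. Since $R_T^*\le r$, the price is $\Omega(\log\log T)$. ∎
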